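# An elementary proof that the canonical base of modified quantum $\widehat{\mathfrak{gl}}_n$ maps to the geometric base

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notations.

**1.1.** Following [BLM], Ginzburg–Vasserot [GV] and Lusztig [L3] used periodic flags of lattices to map the modified quantum algebra $\dot{\mathbf U}$ of $\widehat{\mathfrak{gl}}_n$ to the affine $q$-Schur algebras $\mathbf S_D$. Schiffmann and Vasserot [SV] showed that these maps send each element of the canonical base to an intersection cohomology element or to zero. They deduced a conjecture of Lusztig on transfer maps. Their proof computes the crystal of a tensor module for the affine Hecke algebra. It then passes through the Hall algebra of the cyclic quiver [VV], where it rests on the description of the canonical base of $\mathbf U^-$ by perverse sheaves [L1]. McGerty [M] later used inner products to obtain the result for $D$ large enough, depending on the base element.

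This note proves the theorem for every $D$, from the formula for multiplication by a Chevalley generator and the basic properties of crystal bases. It uses no Hecke algebra, Hall algebra or inner product, and intersection cohomology enters only through (2.1). The idea is the following. For $x\in\mathbf U^-$, the coefficients of $x1_\lambda$ in the standard base do not depend on the weight $\lambda$. A weight of level zero cannot be very dominant, but we are free to make it very dominant *in one direction $i$ at a time*. Then $x\mapsto x1_\lambda$ commutes with the $i$-th Kashiwara operators modulo $v$, and this settles the case of $\mathbf U^-$.

Several ingredients are borrowed. The passage from $\mathbf U^-$ to $\dot{\mathbf U}$ in 3.5 is due to Kashiwara [K2, Proposition 9.1.3] and to [SV, Lemma 3.2]; a full proof is included. Varying the diagonal entries goes back to [BLM]. The matrices and the commutation formula in the first half of 3.3 were used in [M, Section 5] to compare inner products, and the second half imitates the comparison of $B(\infty)$ with highest weight crystals in [K1]. To my knowledge, their use in place of the Hall algebra is new.

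**1.2.** Fix $n\ge2$. Put $\mathbf A=\mathbb C[v,v^{-1}]$ and $\mathbf K=\mathbb C(v)$, and let $\mathbf R\subset\mathbf K$ be the ring of functions regular at $v=0$. Write $[k]=(v^k-v^{-k})/(v-v^{-1})$ and $x^{(k)}=x^k/([1]\cdots[k])$, with $x^{(-1)}=0$. The indices of generators, and of coordinates in $\mathbb Z^n$, are read modulo $n$.

A **base at $0$** of a $\mathbf K$-vector space is a pair $(L,B)$, where $L$ is a free $\mathbf R$-lattice and $B$ is a base of $L/vL$. Any ordinary base defines one. We write $m\equiv m'$ if $m-m'\in vL$.

A linear map $\psi$ between spaces with bases at $0$, say $(L,B)$ and $(L',B')$, is called **based** if

- $\psi(L)\subseteq L'$;
- the induced map $\bar\psi$ sends $B$ into $B'\cup\{0\}$, and is injective on the elements of $B$ which it does not kill.

A composition of based maps is based.

## 2. Reminder on $q$-Schur algebras and crystals.

**2.1.** Let $\mathfrak S$ be the set of $\mathbb Z\times\mathbb Z$-matrices $\mathfrak s$ over $\mathbb N$ with $\mathfrak s_{k+n,l+n}=\mathfrak s_{kl}$ and finitely many non-zero entries in each row. Let $E_{kl}\in\mathfrak S$ have a $1$ at $(k,l)$ and at its translates, and $0$ elsewhere. The subset $\mathfrak S_D$ of matrices whose entries in $n$ consecutive rows add up to $D$ labels the relative positions of two $n$-step periodic flags of lattices of rank $D$.

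The affine $q$-Schur algebra $\mathbf S_D$ is the generic convolution algebra on pairs of such flags. We normalize it as in [SV], so our $v$ is the $v^{-1}$ of [L3]. It has an antilinear involution $\tau$ and two $\mathbf A$-bases indexed by $\mathfrak S_D$: the standard base $\{[\mathfrak s]\}$ and the intersection cohomology base $\dot{\mathbf B}_D=\{\mathbf b_{\mathfrak s}\}$. They satisfy [L3, Section 4]
$$\tau(\mathbf b_{\mathfrak s})=\mathbf b_{\mathfrak s},\qquad \mathbf b_{\mathfrak s}\in[\mathfrak s]+\sum_{\mathfrak t}v\,\mathbb Z[v]\,[\mathfrak t].\tag{2.1}$$

Put $\mathbf S=\bigoplus_{D\ge0}\mathbf S_D\otimes_{\mathbf A}\mathbf K$, and let $(L_{\mathbf S},B_{\mathbf S})$ be the base at $0$ defined by the $[\mathfrak s]$. We set $[\mathfrak s]=0$ if $\mathfrak s$ has a negative entry, and $1_\lambda=[\operatorname{diag}\lambda]$ for $\lambda\in\mathbb Z^n$.

**2.2.** Let $\mathbf U$ be the quantum algebra of type $A_{n-1}^{(1)}$ with generators $e_i,f_i,t_i^{\pm1}$. Let $\mathbf U^-$ be the subalgebra generated by the $f_i$, and $\mathbf U_i$ the one generated by $e_i,f_i,t_i^{\pm1}$. As a left $\mathbf U$-module, the modified algebra is
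$$\dot{\mathbf U}=\bigoplus_{\lambda\in\mathbb Z^n}\dot{\mathbf U}\mathbf a_\lambda,\qquad \dot{\mathbf U}\mathbf a_\lambda=\mathbf U\Big/\sum_i\mathbf U\,(t_i-v^{\lambda_i-\lambda_{i+1}}).$$
Its canonical, or global, base $\dot{\mathbf B}$ is a union of bases $\dot{\mathbf B}\mathbf a_\lambda$ of the summands. The elements of $\dot{\mathbf B}$ are fixed by the bar involution $\tau$ and lie in the $\mathbf A$-form generated by the divided powers ([L2, 25.2], [K2, Section 2]).

By [L3, Proposition 3.5], recalled in [M, Section 4], left multiplication by the Chevalley generators makes $\mathbf S$ into a $\mathbf U$-module with
$$\begin{aligned}
e_i[\mathfrak s]&=\sum_{j\in\mathbb Z}v^{\sum_{l>j}(\mathfrak s_{i+1,l}-\mathfrak s_{il})}\,[\mathfrak s_{ij}+1]\;[\mathfrak s+E_{ij}-E_{i+1,j}],\\
f_i[\mathfrak s]&=\sum_{j\in\mathbb Z}v^{\sum_{l<j}(\mathfrak s_{il}-\mathfrak s_{i+1,l})}\,[\mathfrak s_{i+1,j}+1]\;[\mathfrak s-E_{ij}+E_{i+1,j}],\\
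t_i[\mathfrak s]&=v^{\sum_l(\mathfrak s_{il}-\mathfrak s_{i+1,l})}\,[\mathfrak s].
\end{aligned}\tag{2.2}$$
This action preserves the column sums.

The homomorphism $\Phi_D:\dot{\mathbf U}\to\mathbf S_D\otimes_{\mathbf A}\mathbf K$ of [GV], [L3] sends $u\mathbf a_\lambda$ to $u1_\lambda$ if $\sum_i\lambda_i=D$, and to $0$ otherwise. It commutes with $\tau$ and maps the $\mathbf A$-form into $\mathbf S_D$. It kills $\mathbf a_\lambda$ for $\lambda\notin\mathbb N^n$, so these idempotents may be set to zero, as they are in [SV].

**2.3.** We use the following standard facts.

(a) [K1, Section 2]. A weight vector $m$ of an integrable module has a unique *$i$-string decomposition* $m=\sum_{a\geq0}f_i^{(a)}m_a$. Here the $m_a$ are weight vectors killed by $e_i$, and $m_a=0$ whenever $f_i^{(a)}m_a=0$. The Kashiwara operators
$$\tilde f_im=\sum_a f_i^{(a+1)}m_a,\qquad \tilde e_im=\sum_a f_i^{(a-1)}m_a$$
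commute with module maps. A **crystal base** is a base at $0$, say $(L,B)$, compatible with the weights, such that these operators preserve $L$ and $B\cup\{0\}$, and such that $\tilde f_ib=b'\iff b=\tilde e_ib'$ for $b,b'\in B$. In this case $m\in L$ implies $m_a\in L$ for all $a$.

(b) [K1, Theorem 1]. Use the coproduct $\Delta e_i=e_i\otimes t_i^{-1}+1\otimes e_i$, $\Delta f_i=f_i\otimes1+t_i\otimes f_i$. A tensor product of crystal bases, for $\mathbf U$ or for $\mathbf U_i$, is a crystal base, and
$$\tilde f_i(b\otimes b')=\begin{cases}\tilde f_ib\otimes b'&\text{if }\varphi_i(b)>\varepsilon_i(b'),\\ b\otimes\tilde f_ib'&\text{otherwise.}\end{cases}$$
Here $\varphi_i$ and $\varepsilon_i$ count how many times $\tilde f_i$ and $\tilde e_i$ can be applied without giving $0$.

(c) [K1, Section 3]. Define operators $e_i',e_i''$ on $\mathbf U^-$ by
$$e_ix-xe_i=\frac{t_ie_i''(x)-t_i^{-1}e_i'(x)}{v-v^{-1}}.$$
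Then $\mathbf U^-=\bigoplus_kf_i^{(k)}\ker e_i'$. For $y\in\ker e_i'$, the operators $\tilde f_i$ and $\tilde e_i$ send $f_i^{(k)}y$ to $f_i^{(k+1)}y$ and $f_i^{(k-1)}y$. The vectors $\tilde f_{i_1}\cdots\tilde f_{i_r}1$ span a lattice $L(\infty)$, and their classes form a base $B(\infty)$ of $L(\infty)/vL(\infty)$. This pair has the properties of a crystal base listed in (a).

For $\xi\in\mathbb N^n$, let $V(\xi)$ be the simple module with highest weight vector $u_\xi$, where $t_iu_\xi=v^{\xi_i}u_\xi$. It has a crystal base $(L(\xi),B(\xi))$, with $L(\xi)=L(\infty)u_\xi$ and $B(\xi)$ the set of non-zero images of $B(\infty)$. Symmetrically, the simple lowest weight module $V(-\eta)$ has a crystal base $(L(-\eta),B(-\eta))$ generated by the vectors $\tilde e_{i_1}\cdots\tilde e_{i_r}u_{-\eta}$. We call $r$ the *height*.

(d) [L2, 23.3 and 25.2], [K2, Section 2]. Suppose that $\xi_i-\eta_i=\lambda_i-\lambda_{i+1}$ for all $i$. The module map
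$$\pi:\dot{\mathbf U}\mathbf a_\lambda\to V(\xi)\otimes V(-\eta),\qquad\mathbf a_\lambda\mapsto u_\xi\otimes u_{-\eta},$$
is onto, and its kernel is generated by the elements $f_i^{\xi_i+1}\mathbf a_\lambda$ and $e_i^{\eta_i+1}\mathbf a_\lambda$. By the construction of $\dot{\mathbf B}$, the map $\pi$ is based with respect to $\dot{\mathbf B}\mathbf a_\lambda$ and the tensor product of the crystal bases.

## 3. The crystal of $\mathbf S$.

**3.1. Lemma.** *The module $\mathbf S$ is integrable, and $(L_{\mathbf S},B_{\mathbf S})$ is a crystal base.*

*Proof:* Fix $i$. Consider the matrices with prescribed entries outside the rows congruent to $i$ and $i+1$, and with prescribed sums $d_j=\mathfrak s_{ij}+\mathfrak s_{i+1,j}$. Let $W_d$ be the simple $\mathbf U_i$-module of dimension $d+1$, with highest weight vector $w_d$. Formulas (2.2) say precisely that
$$[\mathfrak s]\mapsto\bigotimes_jf_i^{(\mathfrak s_{i+1,j})}w_{d_j}$$
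identifies the span of these $[\mathfrak s]$ with the $\mathbf U_i$-module $\bigotimes_jW_{d_j}$, the factors being ordered by increasing $j$. Now apply 2.3(b). $\square$

**3.2.** Let $\mathfrak M\subset\mathfrak S$ be the set of strictly lower triangular matrices, and let $\mathbf H$ be the $\mathbf K$-vector space with base $\mathfrak M$. The *degree* of $\mathfrak m\in\mathfrak M$ is $\sum_{l=1}^n\sum_{k>l}(k-l)\,\mathfrak m_{kl}$.

For $\lambda\in\mathbb N^n$ put $\rho_\lambda(\mathfrak m)=[\mathfrak s]$, where $\mathfrak s$ agrees with $\mathfrak m$ off the diagonal and has column sums $\lambda$. The linear map $\rho_\lambda:\mathbf H\to\mathbf S$ is based. If all $\lambda_j\ge r$, it kills no $\mathfrak m$ of degree $\le r$.

**Lemma.** *There is a linear map $c:\mathbf U^-\to\mathbf H$, preserving degrees, such that $x1_\lambda=\rho_\lambda(c(x))$ for all $x\in\mathbf U^-$ and all $\lambda\in\mathbb N^n$.*

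*Proof:* If $\mathfrak s$ is lower triangular, only the indices $j\le i$ contribute to $f_i[\mathfrak s]$ in (2.2). The $j$-th term moves a unit from $(i,j)$ to $(i+1,j)$, and its coefficient involves only entries strictly below the diagonal. Hence there is an operator $F_i$ of degree $1$ on $\mathbf H$, independent of $\lambda$, with $f_i\rho_\lambda(\mathfrak m)=\rho_\lambda(F_i\mathfrak m)$. This also holds when $\rho_\lambda(\mathfrak m)=0$, because the moves increase no diagonal entry. Thus a suitable $c(x)$ exists for each monomial $x$, and so for each $x$. Taking all $\lambda_j$ large shows that it is unique, hence linear in $x$. $\square$

**3.3. Lemma.** *Fix $x\in\mathbf U^-$, an index $i$, and the coordinates $\lambda_j\in\mathbb N$ for $j\ne i$. If $\lambda_i$ is large enough, then*
$$\tilde f_i(x1_\lambda)\equiv(\tilde f_ix)1_\lambda\qquad\text{and}\qquad\tilde e_i(x1_\lambda)\equiv(\tilde e_ix)1_\lambda .$$

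*Proof:* We may assume that $x=f_i^{(k)}y$, with $y$ homogeneous and $e_i'(y)=0$. Put $m=y1_\lambda$. Call a vector depending on $\lambda_i$ *bounded* if it lies in $v^{-p}L_{\mathbf S}$ for some $p$ independent of $\lambda_i$.

We first show that $e_im$ is bounded. By 2.3(c),
$$e_im=y\,e_i1_\lambda+(v-v^{-1})^{-1}\,t_i\,e_i''(y)1_\lambda .$$
The vector $e_i''(y)1_\lambda$ is bounded by Lemma 3.2, and $t_i$ acts on it by $v^{\lambda_i+\text{const}}$. So the second term is bounded.

For the first term, note that $e_i1_\lambda=[\operatorname{diag}\lambda+E_{i,i+1}-E_{i+1,i+1}]$. Apply to it a monomial in the $f_j$ of degree $\deg y$. Each matrix $\mathfrak s$ met on the way has, in each period, at most one unit above the diagonal, at $(i,i+1)$. Its entries below the diagonal are at most $\deg y$. As in 3.2, moving any other unit gives a coefficient which involves only entries below the diagonal. Moving this unit gives
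$$v^{\mathfrak s_{ii}+d}\,[\mathfrak s_{i+1,i+1}+1],$$
where $d$ involves only entries below the diagonal. Since $\mathfrak s_{ii}\ge0$ and $\mathfrak s_{i+1,i+1}\le\lambda_{i+1}$, the first term is bounded too.

Now let $m=\sum_af_i^{(a)}m_a$ be the $i$-string decomposition. The $(i+1)$-th row sum of a matrix occurring in $m$ is at most $a_0=\lambda_{i+1}+\deg y$. Thus $e_i^{a_0+1}m=0$, and $m_a=0$ for $a>a_0$. We have $t_im=v^hm$ with $h=\lambda_i+\text{const}$, and
$$e_im=\sum_{a\ge1}f_i^{(a-1)}\,[h+a+1]\,m_a .$$
By Lemma 3.1 and 2.3(a), the vector $[h+a+1]\,m_a$ is bounded for each $a\ge1$. But $[h+a+1]$ has a pole of order $h+a$ at $0$. So, for $a\geq1$, the vector $m_a$ lies in any given $v^pL_{\mathbf S}$ once $\lambda_i$ is large. Hence, for fixed $l\geq0$ and large $\lambda_i$,
$$(f_i^{(l)}y)1_\lambda=f_i^{(l)}m_0+\sum_{a=1}^{a_0}\begin{bmatrix}l+a\\a\end{bmatrix}\tilde f_i^{\,l+a}m_a\;\equiv\;f_i^{(l)}m_0 .$$
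Once $h\ge k$, the operators $\tilde f_i$ and $\tilde e_i$ send $f_i^{(k)}m_0$ to $f_i^{(k+1)}m_0$ and $f_i^{(k-1)}m_0$. They also preserve $vL_{\mathbf S}$. The lemma follows by taking $l=k$ and $l=k\pm1$. $\square$

**3.4. Proposition.** *For each $\lambda\in\mathbb N^n$, the map $\mathbf U^-\to\mathbf S$, $x\mapsto x1_\lambda$, is based.*

*Proof:* By Lemma 3.2 it is enough to prove that $c$ is based. In degrees $\le r$, a congruence in $\mathbf H$ can be checked after applying any one $\rho_\lambda$ with all $\lambda_j\ge r$. We may therefore choose a new $\lambda$ at each step.

We claim that $c(\tilde f_{i_1}\cdots\tilde f_{i_r}1)$ is congruent to an element of $\mathfrak M$. This is clear for $r=0$. Suppose that $x$ has degree $r-1$ and that $c(x)\equiv\mathfrak m\in\mathfrak M$. Take $\lambda_j=r$ for $j\neq i$, and take $\lambda_i$ large. Lemma 3.3 gives
$$(\tilde f_ix)1_\lambda\equiv\tilde f_i\,\rho_\lambda(\mathfrak m).$$
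By Lemma 3.1, the class of the right-hand side lies in $B_{\mathbf S}\cup\{0\}$. It is not $0$, because $t_i$ acts on $\rho_\lambda(\mathfrak m)$ by a positive power of $v$. The claim follows by induction. Thus $c$ preserves the lattices, and $\bar c(B(\infty))\subseteq\mathfrak M$.

Suppose that $\bar c(b)=\bar c(b')$ with $b,b'\in B(\infty)$. Then $b$ and $b'$ have the same degree $r$, and we show that $b=b'$ by induction on $r$. The case $r=0$ is trivial. If $r>0$, choose $i$ with $\tilde e_ib\ne0$, and choose $\lambda$ as above. Lemma 3.3, applied to lifts of $b$ and $b'$, gives $\bar c(\tilde e_ib')=\bar c(\tilde e_ib)\neq0$. By induction $\tilde e_ib'=\tilde e_ib$, so $b'=b$. $\square$

**Remark.** The resulting labelling of $B(\infty)$ by matrices, or multisegments, was described in [LTV] using the Hall algebra and Lusztig's geometric results.

**3.5. Proposition** (cf. [K2], [SV]). *Let $M$ be an integrable module with a crystal base $(L_M,B_M)$, and let $\Psi:V(\xi)\otimes V(-\eta)\to M$ be a module map. If the restriction of $\Psi$ to $V(\xi)\otimes u_{-\eta}$ is based, then $\Psi$ is based.*

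*Proof:* By 2.3(b), the operator $\tilde f_i$ acts on one of the two factors of $b\otimes b'$, and
$$\tilde f_ib'\ne0\ \Longrightarrow\ \tilde f_i(b\otimes b')\ne0.\tag{3.1}$$

We first prove that $\Psi$ preserves the lattices, by induction on the height in the second factor. Height $0$ is the hypothesis. In positive height, $L(-\eta)$ is spanned by images of the operators $\tilde e_i$. By 2.3(a), it is therefore spanned by vectors $e_i^{(k)}y$, with $k\ge1$, $y\in L(-\eta)$ homogeneous and $f_iy=0$. For the same $i$, the lattice $L(\xi)$ is spanned by vectors $f_i^{(a)}x$, with $x\in L(\xi)$ homogeneous and $e_ix=0$.

Put $P=\sum_a\mathbf Rf_i^{(a)}x$ and $Q=\sum_k\mathbf Re_i^{(k)}y$. These are crystal lattices of two simple $\mathbf U_i$-modules. By (3.1), every string of the crystal of $P\otimes Q$ ends in the image of $P\otimes y$. So Nakayama's lemma gives
$$P\otimes Q=\sum_{p\geq0}\tilde e_i^{\,p}(P\otimes y).$$
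By induction $\Psi(P\otimes y)\subseteq L_M$. Since $\Psi$ commutes with $\tilde e_i$, we get $\Psi(P\otimes Q)\subseteq L_M$, as required.

Now let $\beta=b\otimes b'\in B(\xi)\otimes B(-\eta)$, and define its height to be that of $b'$. No $\tilde f_i$ raises the height. If the height is positive, choose $i$ with $\tilde f_ib'\neq0$. Since strings are finite, (3.1) shows that some $\tilde f_i^{\,p}\beta$ is non-zero and has smaller height. Hence there are products $\tilde f=\tilde f_{i_r}\cdots\tilde f_{i_1}$ and $\tilde e=\tilde e_{i_1}\cdots\tilde e_{i_r}$ such that
$$\tilde f\beta\in B(\xi)\otimes u_{-\eta},\qquad\beta=\tilde e\tilde f\beta.\tag{3.2}$$
Therefore $\bar\Psi(\beta)=\tilde e\,\bar\Psi(\tilde f\beta)\in B_M\cup\{0\}$.

Finally, suppose that $\bar\Psi(\beta)=\bar\Psi(\beta')\ne0$. Then $\bar\Psi(\tilde f\beta')=\bar\Psi(\tilde f\beta)$, and this is non-zero by (3.2). So $\tilde f\beta'\neq0$, and $\tilde f\beta=\tilde f\beta'$ holds only if $\beta=\beta'$. We may thus assume that $\beta$ has height $0$. Repeating this with the roles exchanged, we may assume that both have height $0$. Then $\beta=\beta'$ by hypothesis. $\square$

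## 4. The image of the canonical base.

**4.1.** We can now prove the main theorem of [SV].

**Theorem.** *For every $D$, the map $\Phi_D$ sends each element of $\dot{\mathbf B}$ to $0$ or to an element of $\dot{\mathbf B}_D$. The elements which it does not kill have distinct images. In particular, $\ker\Phi_D$ is spanned by the elements of $\dot{\mathbf B}$ which it contains.*

*Proof:* The image of $\dot{\mathbf U}\mathbf a_\lambda$ involves only matrices with column sums $\lambda$. So it suffices to treat a single $\dot{\mathbf U}\mathbf a_\lambda$, with $\lambda\in\mathbb N^n$ and $\sum_i\lambda_i=D$.

Put $\xi_i=\lambda_i$ and $\eta_i=\lambda_{i+1}$. By (2.2) we have $f_i^{\xi_i+1}1_\lambda=e_i^{\eta_i+1}1_\lambda=0$. Hence, by 2.3(d), the map $\Phi_D$ factors as
$$\dot{\mathbf U}\mathbf a_\lambda\xrightarrow{\ \pi\ }V(\xi)\otimes V(-\eta)\xrightarrow{\ \Psi\ }\mathbf S .$$
For $x\in\mathbf U^-$ we have $\Psi(xu_\xi\otimes u_{-\eta})=x1_\lambda$. By Proposition 3.4 and 2.3(c), the restriction of $\Psi$ to $V(\xi)\otimes u_{-\eta}$ is based. By Proposition 3.5, so is $\Psi$. Hence $\Phi_D=\Psi\pi$ is based on $\dot{\mathbf U}\mathbf a_\lambda$.

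Let $\mathbf b\in\dot{\mathbf B}\mathbf a_\lambda$, and write $\Phi_D(\mathbf b)=\sum_{\mathfrak s}z_{\mathfrak s}\mathbf b_{\mathfrak s}$. By 2.2 and (2.1), the $z_{\mathfrak s}$ are Laurent polynomials invariant under $v\mapsto v^{-1}$. They are regular at $0$, because $\Phi_D(\mathbf b)\in L_{\mathbf S}$ and $\mathbf b_{\mathfrak s}\equiv[\mathfrak s]$. So they are constants. Thus $\Phi_D(\mathbf b)=0$ if $\Phi_D(\mathbf b)\equiv0$, and $\Phi_D(\mathbf b)=\mathbf b_{\mathfrak s}$ if $\Phi_D(\mathbf b)\equiv[\mathfrak s]$. Since $\Phi_D$ is based, the theorem follows. $\square$

**4.2.** The same argument gives the application to transfer maps. Put $\mathbf 1=(1,\dots,1)$. The modules $\dot{\mathbf U}\mathbf a_{\lambda+\mathbf 1}$ and $\dot{\mathbf U}\mathbf a_\lambda$ coincide, together with their canonical bases. Lusztig's transfer map $\operatorname{Im}\Phi_{D+n}\to\operatorname{Im}\Phi_D$ sends $u1_{\lambda+\mathbf 1}$ to $u1_\lambda$ for $u\in\mathbf U$ (see [L3, 9.1], [L4]). By [L3, Theorem 8.2], the hypothesis below holds exactly for the aperiodic matrices. So the following is [L3, Conjecture 9.2], first proved in [SV].

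**Corollary.** *Suppose that $\mathbf b_{\mathfrak s}\in\operatorname{Im}\Phi_{D+n}$. The transfer map sends $\mathbf b_{\mathfrak s}$ to $\mathbf b_{\mathfrak s-\mathrm{Id}}$ if all diagonal entries of $\mathfrak s$ are positive, and to $0$ otherwise.*

*Proof:* By Theorem 4.1, $\mathbf b_{\mathfrak s}$ is the image of an element of some $\dot{\mathbf B}\mathbf a_{\lambda+\mathbf 1}$. If $\lambda\notin\mathbb N^n$, then $1_\lambda=0$ and $\mathfrak s$ has a zero column, so the claim holds. Assume that $\lambda\in\mathbb N^n$.

By 3.1 and 2.3(b), the action of $\tilde e_i$ and $\tilde f_i$ on the class of $[\mathfrak t]$ is read off the word
$$\prod_j(-)^{\mathfrak t_{i+1,j}}(+)^{\mathfrak t_{ij}}$$
after repeatedly cancelling adjacent pairs $+-$. Adding $\mathrm{Id}$ to $\mathfrak t$ just inserts such a pair between the columns $i$ and $i+1$. So $\mathfrak t\mapsto\mathfrak t+\mathrm{Id}$ commutes with both operators, and its image is a union of strings. Therefore the endomorphism $\sigma:[\mathfrak t]\mapsto[\mathfrak t-\mathrm{Id}]$ of $L_{\mathbf S}/vL_{\mathbf S}$ commutes with every $\tilde e_i$.

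Take $\xi_i=\lambda_i+1$ and $\eta_i=\lambda_{i+1}+1$. As in 4.1, there are based module maps $\Psi,\Psi':V(\xi)\otimes V(-\eta)\to\mathbf S$ sending $u_\xi\otimes u_{-\eta}$ to $1_\lambda$ and to $1_{\lambda+\mathbf 1}$ respectively. By Lemma 3.2 we have $\bar\Psi=\sigma\bar\Psi'$ on $B(\xi)\otimes u_{-\eta}$, hence everywhere by (3.2). So the transfer of $\mathbf b_{\mathfrak s}$ is congruent to $[\mathfrak s-\mathrm{Id}]$. It lies in $\dot{\mathbf B}_D\cup\{0\}$ by Theorem 4.1, and the claim follows. $\square$
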